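\documentclass{article}
\usepackage{a4wide, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}

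\begin{document}

\title{Bridgeland stability conditions on non-algebraic K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Bridgeland stability conditions on a class of compact complex spaces with few subvarieties. This class contains the K\"ahler manifolds bimeromorphic to finite quotients of simple tori, the hyperk\"ahler manifolds with trivial N\'eron--Severi group, and the hyperk\"ahler fourfolds with negative definite N\'eron--Severi lattice. We also obtain stability conditions on Voisin's K\"ahler manifolds that are not homotopy equivalent to projective ones.
\end{abstract}

\section*{Introduction}

Let $X$ be a compact complex space and let $D^b(X)$ be the derived category of complexes of $\cO_X$-modules with bounded coherent cohomology. If $X$ is projective then $D^b(X)$ carries stability conditions in the sense of \cite{Br2}. This was proven by C. Li \cite{Li} for smooth $X$ and in \cite{LLL} in general, by pulling back a stability condition from a projective space. For non-algebraic K\"ahler manifolds this method does not apply. Stability conditions were constructed on generic K3 surfaces in \cite{HMS} and on generic tori in \cite{Me}, using the fact that all proper subvarieties of these manifolds are points.

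We call a compact complex space $B$ \emph{sparse} if there are no subvarieties $W\subset V\subset B$ with $\dim V=\dim W+1$. A sparse space contains no curves, but it can have infinitely many subvarieties of positive dimension. Our main result combines such spaces with projective ones.

\begin{Theorem}\label{main}
Let $f:X\to B$ be a locally projective morphism of compact complex spaces, with $B$ sparse. Assume that all but finitely many fibres $X_b$ satisfy $\dim X_b\le 1$ and $H^1(X_b,\cO_{X_b})=0$. Then $D^b(X)$ carries a geometric Bridgeland stability condition whose central charge takes values in $\ZZ[i]$.
\end{Theorem}

There is no assumption on the singularities or on the remaining fibres. The proof depends on \cite{Li} and \cite{LLL}, which we use for complexes supported on a fibre, and on the constant families of t-structures of \cite{AP} and \cite{Po}. The rest of the category is built from minimal extensions of objects defined over general points of subvarieties of $B$. This idea comes from the theory of perverse coherent sheaves (see \cite{AB}, and also \cite{Kas}). Arinkin and Bezrukavnikov proved that equivariant perverse coherent sheaves of middle perversity have finite length when the dimensions of adjacent orbits differ by at least two. Along one-dimensional fibres we use the perverse sheaves of \cite{Br1} and \cite{VdB}. The main point is that these two structures can be glued to Li's stability conditions on the remaining fibres.

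\medskip

Theorem \ref{main} applies to the following K\"ahler manifolds.

\begin{Theorem}\label{main2}
A compact K\"ahler manifold $X$ carries a geometric Bridgeland stability condition in each of the following cases:
\begin{enumerate}
\item $X$ is bimeromorphic to the quotient of a simple complex torus by a finite group;
\item $X$ is a hyperk\"ahler manifold without curves and $\NS(X)$ is negative definite (both conditions hold if $\NS(X)=0$);
\item $X$ is bimeromorphic to a hyperk\"ahler fourfold with negative definite N\'eron--Severi lattice.
\end{enumerate}
\end{Theorem}

A compact K\"ahler manifold of dimension at least two is called simple if it is not covered by proper subvarieties of positive dimension. Such a manifold is expected to be bimeromorphic to a torus quotient or to a symplectic variety (see \cite{CDV} and \cite{Ca}). So conjecturally the first case contains all simple K\"ahler manifolds of odd dimension. In the other two cases there is no assumption on the deformation type, and the period is not assumed to be very general.

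\medskip

For every $n\ge 2$, Voisin \cite{Vo2} constructed compact K\"ahler manifolds of dimension $2n$ that do not have the homotopy type of a projective manifold. They are blow-ups of tori, and we recall their definition in Subsection \ref{voisin}.

\begin{Theorem}\label{main3}
Voisin's manifolds carry Bridgeland stability conditions. If $n\ge 3$ then one can choose a stability condition whose central charge factors through $\ch:K_0(X)\to H^*(X,\QQ)$ and which has the support property with respect to the whole image of $\ch$.
\end{Theorem}

The existence problem for arbitrary compact K\"ahler manifolds is not solved here. In particular, we do not treat all tori or all hyperk\"ahler manifolds. The central charges in Theorems \ref{main} and \ref{main2} count certain simple factors of an object, and we do not claim that they factor through cohomology.

\medskip

Section 1 recalls what we need about t-structures. In Section 2 we work near one fibre of $f$. Theorem \ref{main} is proven in Section 3, and Theorems \ref{main2} and \ref{main3} in Section 4.

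\subsection*{Notation.}

Complex spaces need not be reduced. A subvariety is an irreducible closed analytic subset. A property holds at a \emph{general} point of a subvariety if it holds outside a proper closed analytic subset. A torus is \emph{simple} if it has no non-zero proper subtorus. Hyperk\"ahler manifolds are compact and irreducible, and $\NS$ carries the Beauville--Bogomolov form.

We write $\cH^j$ for cohomology sheaves and $\tau$ for the standard truncations. We write $\DD$ for the duality functor given by the dualizing complex (see \cite{RRV}), so $\DD\cO_x=\cO_x$ for a skyscraper sheaf. A stability condition $(Z,\cP)$ is required to have the support property with respect to some lattice of finite rank. This is automatic if $Z$ takes values in a lattice of $\CC$. It is \emph{geometric} if all skyscraper sheaves are stable of the same phase.

\section{Preliminaries}

\subsection{Stability conditions on projective spaces}

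Let $\PP=\PP^N$ with $N\ge 2$.

\begin{Theorem}[\cite{Li}, \cite{LLL}]\label{li}
For every $k_0\ge 1$ there is a stability condition $(Z,\cP)$ on $D^b(\PP)$ such that:
\begin{enumerate}
\item $Z$ takes values in $\QQ[i]$, and on sheaves of dimension $\le 1$ we have $Z=-\chi+w\deg$ for some $w$ with $\Im w>0$;
\item skyscraper sheaves are stable of phase $1$;
\item $\cP(>\phi)\otimes\cO(-k)[1]\subset\cP(>\phi)$ for all $\phi\in\RR$ and $0\le k\le k_0$.
\end{enumerate}
\end{Theorem}

Up to a positive factor, $Z(F)=-\int e^{-(\beta+i\alpha)H}\ch(g^*F)$. Here $g$ is a finite map from a power of an elliptic curve onto $\PP$, the class $H$ is ample, and $\alpha\gg0$ and $\beta$ are rational. This gives (1). Property (3) combines the Bayer and restriction properties of \cite{Li}.

By (2), objects of $\cP(>0)$ have no cohomology sheaves in positive degrees. If $e^{i\pi\phi}$ is a real multiple of an element of $\QQ[i]$ then $\cP(\phi,\phi+1]$ is noetherian \cite[Proposition 5.0.1]{AP}. The same holds for the dual stability condition, which has central charge $\overline{Z\circ\DD}$ and slicing $\cP^\vee(\phi)=\DD\cP(2-\phi)$.

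\subsection{Constant families of t-structures}\label{constant}

Fix a bounded t-structure on $D^b(\PP)$ with noetherian heart. It extends to a t-structure on $D_{qc}(\PP)$ such that $D^{\le0}$ is closed under direct sums \cite[Lemma 2.1.1]{Po}. We denote its cohomology functors by $\mathbf H^j$. If $A$ is a finitely generated $\CC$-algebra then $D^b(\PP_A)$ has a t-structure with noetherian heart, local over $\Spec A$, for which the forgetful functor to $D_{qc}(\PP)$ is t-exact \cite[Theorem 3.3.6]{Po}. Using free resolutions, we see that the derived tensor product with any $A$-module preserves $D^{\le 0}$.

Let $U$ be a neighbourhood of $0\in\CC^m$ and let $(R,\fm)$ be the local ring $\cO_{U,0}$. For $E\in D^b(U\times\PP)$ and $x\in U$, let $E_x\in D^b(\PP)$ be the derived fibre. By the comparison theorem of Grauert and Remmert, the germ of $E$ along $\{0\}\times\PP$ corresponds to an object $E_R$ of $D^b(\PP_R)$. It is represented by a bounded complex of finite sums of line bundles $\cO(k)$. We regard $E_R$ as an object of $D_{qc}(\PP)$ with an action of $R$. It lies in $D^{\le j}$ for some $j$.

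\begin{Lemma}\label{torsion}
If $E_x\in D^{\le0}$ for all $x\ne0$ close to $0$ then a power of $\fm$ annihilates $\mathbf H^j(E_R)$ for all $j>0$.
\end{Lemma}

\begin{proof}
Let $A\subset R$ be the subalgebra generated by the coefficients of the differentials of the above complex. Then $E_R=\cE\otimes^L_AR$ for a perfect complex $\cE$ on $\PP_A$. After shrinking $U$ we have a holomorphic map $g:U\to\Spec A$ with $E_x=\cE_{g(x)}$. Let $\cE''\in D^b(\PP_A)$ be the truncation of $\cE$ in positive degrees, and let $J\subset A$ be its annihilator. For $j>0$ we have $\mathbf H^j(E_R)=\mathbf H^j(\cE''\otimes^L_AR)$, so $JR$ annihilates this object. By R\"uckert's Nullstellensatz it suffices to show that $\cE_t\notin D^{\le0}$ for every closed point $t\in V(J)$.

Let $j>0$ be maximal such that the support of $H=\mathbf H^j(\cE)$ meets the fibre over $t$. After localizing, $\cE\in D^{\le j}$, and so $\mathbf H^j(\cE_t)=H/\fm_tH$. If $a\in\fm_t$ then the support of $H/aH$ still meets the fibre. Otherwise, near $t$ the endomorphism $a$ of the noetherian object $H$ would be surjective, hence invertible, which contradicts Nakayama's lemma for the cohomology sheaves of $H$. Applying this successively to generators of $\fm_t$ we get $H/\fm_tH\ne0$.
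\end{proof}

\subsection{Adding simple objects to a heart}

The following lemma is a variant of \cite[1.3.13--1.3.14]{BBD}.

\begin{Lemma}\label{heart}
Let $\cD$ be a triangulated category generated by a full triangulated subcategory $\cD_0$ and a set $\cS$ of non-zero objects. Let $\cA_0$ be the heart of a bounded t-structure on $\cD_0$. Assume that for all $S,S'\in\cS$ and $A\in\cA_0$:
\begin{enumerate}
\item $\Hom(S,A[j])=\Hom(A,S[j])=0$ for $j\le0$;
\item $\Hom(S,S'[j])=0$ for $j<0$, and every non-zero morphism $S\to S'$ is invertible.
\end{enumerate}
Then the extension closure $\cA$ of $\cA_0\cup\cS$ is the heart of a bounded t-structure on $\cD$. The objects of $\cS$ are simple in $\cA$, and $\cA_0$ is a Serre subcategory. Every additive function on $\cA_0$ extends to $\cA$, with arbitrarily prescribed values on the isomorphism classes in $\cS$.
\end{Lemma}

\begin{proof}
Let $\cC$ consist of the finite direct sums of objects of $\cA_0\cup\cS$. It is the direct sum of $\cA_0$ and a semisimple category. So the cone of a morphism in $\cC$ is an extension of its cokernel by its shifted kernel, that is, $\cC*\cC[1]\subset\cC[1]*\cC$. For $n\ge2$ the extensions in $\cC*\cC[n]$ split. Hence any filtration with factors in shifts of $\cC$ can be replaced by one in which the shifts do not increase. Together with the vanishing of negative $\Hom$ groups, this gives the t-structure.

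A non-zero subobject of $S\in\cS$ contains a non-zero object of $\cA_0\cup\cS$, so it equals $S$ by (1) and (2). Let $E$ be a subobject of $A\in\cA_0$, filtered by objects of $\cA_0\cup\cS$. By (1) the first step $E_1$ lies in $\cA_0$, and then $A/E_1\in\cA\cap\cD_0=\cA_0$. By induction on the length of the filtration, $E$ and $A/E$ lie in $\cA_0$.

Finally, define the value of the extended function on an object as the sum of the values on the factors of such a filtration. This sum does not change under refinement, so it is well defined by Schreier's theorem.
\end{proof}

\section{Stability conditions along the fibres}

Let $f:X\to B$ be as in Theorem \ref{main}, and let $\Sigma\subset B$ be the finite set over which the assumption on the fibres fails. Over $B\setminus\Sigma$ the functors $R^jf_*$ vanish on coherent sheaves for $j\ge2$. So $R^1f_*$ is right exact and commutes with restriction to fibres there, and in particular $R^1f_*\cO_X=0$ on $B\setminus\Sigma$.

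For $E\in D^b(X)$ we denote by $\supp E$ the image in $B$ of the support of $E$. For a closed analytic subset $Y\subset B$, let $\cD_Y$ be the category of all $E$ with $\supp E\subset Y$.

\subsection{Complexes supported on one fibre}

We cover $B$ by finitely many open sets $B'$, called charts, with the following properties. Each $B'$ is a closed subspace of a polydisc $U\subset\CC^m$, and $X'=f^{-1}(B')$ is a closed subspace of $U\times\PP$ over $U$. The sheaf $\cO_{X'}$ has a finite resolution on $U\times\PP$ whose term in degree $0$ is $\cO$ and whose other terms are sums of line bundles $\cO(-k)$ with $0\le k\le k_0$. We take the same $m$, $N$ and $k_0\ge1$ for all charts, and we fix $(Z,\cP)$ as in Theorem \ref{li}.

Let $b\in B'$ and let $p:X'\to\PP$ be the projection. It induces a conservative functor $p_*:\cD_b\to D^b(\PP)$, which is exact for the standard t-structures. Choose coordinates $z_1,\dots,z_m$ centred at $b$. Let $K_k$ be the Koszul complex of $z_1^k,\dots,z_m^k$, placed in degrees $[-m,0]$, and set $K=K_1$.

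For $E\in D^b(X')$ the complex $E\otimes K_k$ lies in $\cD_b$, and it is an iterated extension of copies of $E\otimes K$. Moreover, $p_*(E\otimes K)$ is the derived fibre $E_b$ of $E$, viewed as a complex on $U\times\PP$. The $z_j$ act nilpotently on any $T\in\cD_b$. So for $k\gg 0$ every morphism $E\to T$ factors through $E\to E\otimes K_k$, and every morphism $T\to E$ factors through $E\otimes K_k[-m]\to E$.

The next proposition is a local version of the restriction argument of \cite[Section 2]{Po} and \cite{Li}.

\begin{Proposition}\label{fibre}
The categories $\cP_b(\phi)=\{E\in\cD_b:p_*E\in\cP(\phi)\}$ form a slicing of $\cD_b$. Thus $(Z\circ p_*,\cP_b)$ is a stability condition, for which all skyscraper sheaves in $\cD_b$ are stable of phase $1$.
\end{Proposition}

\begin{proof}
For $M\in D^b(\PP)$ we have $p_*(Lp^*M\otimes K)=M\otimes^L(\cO_{X'})_b$. The resolution of $\cO_{X'}$ and Theorem \ref{li}(3) therefore give
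\begin{equation}\label{monad}
M\in\cP(>\psi)\ \Longrightarrow\ p_*(Lp^*M\otimes K_k)\in\cP(>\psi).
\end{equation}
Fix $\phi\in\RR$ and $E\in\cD_b$, and let $Q\in\cP(\le\phi)$ be the corresponding truncation of $p_*E$. We construct morphisms $E=E_0\to E_1\to\cdots$ in $\cD_b$ and compatible triangles
$$M_r\to p_*E_r\to Q\qquad\text{with } M_r\in\cP(>\phi+r).$$
Given $E_r$, the adjoint morphism $Lp^*M_r\to E_r$ factors through $G_r=Lp^*M_r\otimes K_k$ for some $k$. By (\ref{monad}) the morphism $p_*G_r\to p_*E_r$ factors uniquely through $M_r$. The resulting morphism $p_*G_r\to M_r$ has a section, given by adjunction. So $p_*G_r=M_r\oplus M'$ with $M'\in\cP(>\phi+r)$. We let $E_{r+1}$ be the cone of $G_r\to E_r$. The octahedral axiom gives the required triangle with $M_{r+1}=M'[1]$.

Choose $a$ with $\cH^j(Q)=0$ for $j<a$. For large $r$ we have $\cH^j(M_r)=0$ for $j\ge a$, so $E''=\tau_{\ge a}E_r$ satisfies $p_*E''=Q$. This gives a triangle $E'\to E\to E''$ with $p_*E'\in\cP(>\phi)$ and $p_*E''\in\cP(\le\phi)$.

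Now assume that $Q=0$, and let $F\in\cD_b$ satisfy $p_*F\in\cP(\le\phi)$. Since $G_r$ is an iterated extension of objects $Lp^*M_r[j]$ with $j\ge0$, adjunction gives $\Hom(G_r,F)=0$. So every morphism $E\to F$ factors through all $E_r$. For large $r$ the cohomology sheaves of $E_r$ lie in lower degrees than those of $F$, and hence $\Hom(E,F)=0$.

We have obtained a t-structure for every $\phi$, and $p_*$ commutes with all the truncations. As $p_*$ is conservative, the Harder--Narasimhan filtration of $p_*E$ lifts to $E$, and an object with stable image is stable.
\end{proof}

A fibre of dimension $1$ is cut out in $\PP$ by forms of degree $\le k_0$. So it lies in a complete intersection curve of degree $\delta:=k_0^{N-1}$. Let $c\in(0,1)$ be the phase of $w-\frac1{\delta+1}$. We equip $\cD_b$ with the t-structure $(\cD_b^{\le0},\cD_b^{\ge0})$ whose heart is
$$\cA_b=\cP_b(c,c+1].$$
This heart is noetherian and contains the skyscraper sheaves of $X_b$. For each $b$ we fix one chart in this definition. The next lemma shows that $\cA_b$ does not depend on the chart if $b\notin\Sigma$.

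\begin{Lemma}\label{curves}
Let $b\notin\Sigma$. Then $\cP_b(0,1]$ is the category of coherent sheaves in $\cD_b$. Such a sheaf lies in $\cP_b(c,1]$ if and only if it is globally generated, and it lies in $\cP_b(0,c]$ if and only if it has no non-zero sections. Moreover, $\cP_b(c)=0$.
\end{Lemma}

\begin{proof}
Let $0\ne E\in\cP_b(\phi)$ with $0<\phi\le1$, and set $M=p_*E$. It has no cohomology in positive degrees. Its lowest cohomology sheaf $\cH^{-j}(M)$ has dimension $\le1$, so $\Hom(\cO_x,M[s])\ne0$ for some point $x$ and some $s\le1-j$. Comparing phases we get $j\le\phi$. So $E$ is a sheaf if $\phi<1$.

If $\phi=1$ then $M$ has finite length in $\cP(1)$, so it maps non-trivially to only finitely many $\cO_x$. Thus $\cH^0(M)$ has finite support. Since $\Im Z(M)=0$, so does $\cH^{-1}(M)$. As $\Hom(\cO_x[1],M)=0$ for all $x$, we get $\cH^{-1}(M)=0$. So the heart $\cP_b(0,1]$ is contained in the standard heart, and they are equal. Stability is therefore slope stability for $\mu=\chi/\deg$, and the phase $c$ corresponds to the slope $\frac1{\delta+1}$.

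All subsheaves of a sheaf without sections have $\chi\le0$, so such a sheaf lies in $\cP_b(0,c)$. Let $Q$ be a stable one-dimensional quotient of a globally generated sheaf. The nilpotent endomorphisms $z_j$ vanish on $Q$, so a non-zero section of $Q$ generates a subsheaf $\cO_C$ with $C\subset X_b$. Since $H^1(\cO_C)=0$, we have $\mu(Q)\ge\mu(\cO_C)\ge1/\delta$. So globally generated sheaves lie in $\cP_b(c,1]$.

Finally, if $T\subset F$ is the subsheaf generated by $H^0(F)$ then $H^1(T)=0$, and hence $H^0(F/T)=0$. This implies the remaining assertions.
\end{proof}

\subsection{Local bounds}

For a complex $E$ defined near $X_b$ we set
$$u_b(E)=\inf\{n:\Hom(E,\cD_b^{>n})=0\},\qquad l_b(E)=\sup\{n:\Hom(\cD_b^{<n},E)=0\}.$$
Upper bounds on $u_b$ and lower bounds on $l_b$ are preserved by extensions. Both numbers drop by one under the shift $[1]$. If $b\notin\supp E$ then $u_b(E)=-\infty$ and $l_b(E)=+\infty$. We have
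\begin{equation}\label{koszul}
u_b(E)\le n\iff E\otimes K\in\cD_b^{\le n},\qquad l_b(E)\ge n\iff E\otimes K[-m]\in\cD_b^{\ge n}.
\end{equation}
The direct implications hold because $E\otimes K$ is an iterated extension of the $E[j]$ with $0\le j\le m$. The converse implications follow from the factorizations through $E\otimes K_k$ and $E\otimes K_k[-m]$.

\begin{Lemma}\label{vanishing}
Let $E,F\in D^b(X)$.
\begin{enumerate}
\item Assume that for every subvariety $W\subset\supp E\cap\supp F$ and general $b\in W$ we have $l_b(F)-u_b(E)>\dim W$. Then $\Hom(E,F)=0$.
\item If $\dim\supp E\le d$ and $l_b(E)-u_b(E)>d$ then $b\notin\supp E$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The complex $G=Rf_*R\mathcal{H}om(E,F)$ is bounded below and has coherent cohomology. Suppose that its lowest non-zero cohomology sheaf has degree $j\le0$. Let $W$ be a component of the support of this sheaf and let $b\in W$ be general. We use the standard inequality
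$$\operatorname{depth}G_b\le\operatorname{depth}(G_b)_\fp+\dim\cO_{B,b}/\fp$$
for the stalk $G_b$, where $\fp$ is the prime of a branch of $W$. It shows that $G_b\otimes K[-m]$ has non-zero cohomology in some degree $n\le j+\dim W$. This cohomology group is $\Hom(E,F\otimes K[n-m])$. By (\ref{koszul}) it vanishes, because $l_b(F)-n>u_b(E)$. So $G$ is concentrated in positive degrees, which proves (1).

For (2), suppose that $b\in\supp E$, and choose germs $y_1,\dots,y_d$ that cut out the point $b$ on $\supp E$. Near $X_b$, the tensor product of $E$ with their Koszul complex lies in $\cD_b^{\le u_b(E)}\cap\cD_b^{\ge l_b(E)-d}=0$. This contradicts Nakayama's lemma.
\end{proof}

\begin{Lemma}\label{good}
Let $b\notin\Sigma$ and $E\in D^b(X)$.
\begin{enumerate}
\item If $\cH^j(E)=0$ for $j>0$ and $\cH^0(E)$ is $f$-generated then $u_b(E)\le0$.
\item We have $l_b(E)\ge0$ if and only if, over a neighbourhood of $b$, the sheaves $\cH^j(\DD E)$ with $j>0$ and $R^1f_*\cH^0(\DD E)$ vanish.
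\end{enumerate}
\end{Lemma}

\begin{proof}
The first assertion follows from (\ref{koszul}) and Lemma \ref{curves}. For the second one set $F=E\otimes K[-m]$, so that $\DD F=\DD E\otimes K$. By Lemma \ref{curves}, $F\in\cD_b^{\ge0}$ if and only if $\cH^j(F)=0$ for $j<-1$ and $H^{-1}(X,F)=0$.

In this case $\Hom(\DD F,\cO_x[-j])=\Hom(\cO_x[j],F)=0$ for $j>0$, so $\DD F$ has no cohomology sheaves in positive degrees. Conversely, the latter property implies that $\cH^j(F)=0$ for $j<-1$, since $\dim X_b\le1$. By Serre duality, $F\in\cD_b^{\ge0}$ is thus equivalent to the vanishing of $\cH^j(\DD F)$ for $j>0$ together with that of $H^1(X,\DD F)$. When these sheaves vanish, the last group is the fibre of $R^1f_*\cH^0(\DD E)$ at $b$. We conclude by Nakayama's lemma.
\end{proof}

At the points of $\Sigma$ the same bounds can be achieved by a modification along the fibre.

\begin{Lemma}\label{bad}
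Let $b\in\Sigma$ and $E\in D^b(X)$.
\begin{enumerate}
\item If $u_x(E)\le0$ for all $x\ne b$ close to $b$ then there is a morphism $E'\to E$ with cone in $\cD_b$ such that $u_b(E')\le0$.
\item If $l_x(E)\ge0$ for all $x\ne b$ close to $b$ then there is a morphism $E\to E''$ with cone in $\cD_b$ such that $l_b(E'')\ge0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We work in the chart chosen for $b$ and apply Subsection \ref{constant} to the heart $\cP(c,c+1]$, with $R=\cO_{U,b}$. By Lemma \ref{curves} this chart also computes $u_x$ for nearby points $x$. So the assumption of (1) says that $E_x\in\cP(>c)$ for $x\ne b$.

Suppose that $E_R\in D^{\le j}$ with $j>0$. By Lemma \ref{torsion} we can choose $k$ such that $z_1^k,\dots,z_m^k$ annihilate $\mathbf H^j(E_R)$. Then $p_*(E\otimes K_k)=E_R\otimes K_k$ lies in $D^{\le j}$, and $E_R\to E_R\otimes K_k$ induces an isomorphism on $\mathbf H^j$. Let $Q\in\cA_b$ be the $j$-th cohomology object of $E\otimes K_k\in\cD_b^{\le j}$. The fibre $E_1$ of the composition
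$$E\to E\otimes K_k\to Q[-j]$$
agrees with $E$ outside $X_b$ and satisfies $(E_1)_R\in D^{\le j-1}$. After finitely many steps we get $E'\to E$ with $E'_R\in D^{\le0}$. Then $E'\otimes K\in\cD_b^{\le0}$, which proves (1).

In (2) we have $E\otimes K[-m]\in\cP_x(<c+1)$ for the Koszul complex at any nearby point $x\ne b$, because $\cP_x(c)=0$. Equivalently, $(\DD E)_x\in\cP^\vee(>1-c)$. The functor $p_*$ commutes with duality on $\cD_b$. So the above argument applies to $\DD E$, the noetherian heart $\cP^\vee(1-c,2-c]$ and the slicing $\DD\cP_b(2-\phi)$. It gives a morphism $G\to\DD E$ with cone in $\cD_b$ such that $G\otimes K\in\DD\cP_b(<c+1)$. We take $E''=\DD G$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The general point of a subvariety}

Let $V\subset B$ be a subvariety of dimension $d>0$. We call $E\in\cD_V$ \emph{small} if $\supp E\ne V$. Let $\overline\cD_V$ be the Verdier quotient of $\cD_V$ by the thick subcategory of small objects.

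Let $F\in\cD_V$ be a sheaf. We filter it by powers of the ideal of $V$ and apply Frisch's generic flatness theorem to the graded pieces. This shows that local coordinates on $V$ at a general point $b$ form an $F$-regular sequence. Hence
\begin{equation}\label{depth}
\cH^j(F\otimes K[-m])=0\quad\text{for } j<d\text{ and general }b\in V.
\end{equation}
The same holds for coherent sheaves on $B$ supported on $V$.

\begin{Proposition}\label{modify}
Let $E\in\cD_V$.
\begin{enumerate}
\item There is a triangle $E^-\to E\to E'$ in $\cD_V$ with $u_b(E^-)\le0$ for all $b$, and $l_b(E')\ge d+1$ for general $b\in V$. If $u_b(E)\le0$ for general $b\in V$ then $E'$ is small.
\item If $l_b(E)\ge n$ for general $b\in V$ then there is a morphism $E\to E^+$ with small cone such that $l_b(E^+)\ge n$ for all $b$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Set $F=\cH^0(E)$ and let $T$ be the image of $f^*f_*F\to F$. Outside $\Sigma$ we have $R^1f_*T=0$, so $f_*(F/T)=0$ there. Let $E^-$ be the fibre of $\tau_{\le0}E\to F/T$. By Lemma \ref{good} we have $u_b(E^-)\le0$ for $b\notin\Sigma$.

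The cone $E'$ of $E^-\to E$ has no cohomology in negative degrees, and outside $\Sigma$ the complex $Rf_*E'$ is concentrated in positive degrees. Let $b\in V$ be general and set $G=E'\otimes K[-m]$. By (\ref{depth}) on $X$ and on $B$, we have $\cH^j(G)=0$ for $j<d$ and $H^d(X,G)=0$. So $\cH^d(G)$ has no sections, and Lemma \ref{curves} gives $l_b(E')\ge d+1$.

We now modify $E^-$ over the points of $\Sigma\cap V$ using Lemma \ref{bad}(1). This does not change $E'$ over general points. The last assertion of (1) follows from Lemma \ref{vanishing}(2).

\medskip

(2) We can assume that $n=0$. Set $F=\cH^0(\DD E)$. By Lemma \ref{good} the sheaves $\cH^j(\DD E)$ with $j>0$ are small, and $R^1f_*F$ vanishes at general points of $V$. We claim that there is a coherent subsheaf $F'\subset F$ such that $F/F'$ is small and $R^1f_*F'=0$ outside $\Sigma$. Granting this, let $G$ be the fibre of $\tau_{\le0}\DD E\to F/F'$. Then $E\to\DD G$ has small cone, and $l_b(\DD G)\ge0$ for $b\notin\Sigma$ by Lemma \ref{good}. We finish by Lemma \ref{bad}(2).

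To prove the claim we use the local generators of \cite{VdB}. Over a small Stein open subset of a chart, choose generators of $R^1f_*\cO(-1)$. They define an extension
$$0\to\cO(-1)\to P_0\to\cO^r\to0.$$
Set $P=P_0\oplus\cO$. For a coherent sheaf $L$, let $L_P$ be the image of $f^*f_*(P^\vee\otimes L)\otimes P\to L$.

We now work outside $\Sigma$. There $R^1f_*P=0$, and hence $R^1f_*L_P=0$. Since $\cO(1)$ is globally generated, also $R^1f_*(L_P(1))=0$, and so $R^1f_*(P^\vee\otimes L_P)=0$. Therefore $Q=L/L_P$ satisfies $f_*(P^\vee\otimes Q)=0$. Suppose that $R^1f_*L=0$. Then $R^1f_*Q=0$, and the dual of the above extension gives $f_*(Q(1))=0$. But $Q$ is $1$-regular relative to $f$, so $Q(1)$ is $f$-generated. Hence $Q=0$.

So locally outside $\Sigma$, the sheaf $F_P$ is the largest subsheaf of $F$ with vanishing $R^1f_*$. In particular, it does not depend on $P$ there. Take a covering of $B$ by such Stein open sets in which each point of $\Sigma$ lies in only one member. Then the sheaves $F_P$ glue to the required $F'$.
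\end{proof}

\begin{Proposition}\label{generic}
The conditions $u_b\le0$ and $l_b\ge d$, for general $b\in V$, define the non-positive and the non-negative part of a bounded t-structure on $\overline\cD_V$. Its heart has finite length.
\end{Proposition}

\begin{proof}
Truncation triangles are given by Proposition \ref{modify}(1). Assume that $u_b(E)\le0$ and $l_b(F)\ge d+1$ for general $b$. A morphism from $E$ to $F$ in $\overline\cD_V$ is represented by $E\leftarrow E_1\to F$, where the first arrow has small cone. The composition $E_1^-\to E_1\to F\to F^+$ vanishes by Lemma \ref{vanishing}(1), so the morphism is zero. Thus we have a t-structure.

By (\ref{depth}) and the proof of Proposition \ref{modify}(1), its heart contains every $f$-generated sheaf $T$. It also contains $F[1]$ for every sheaf $F$ with $f_*F=0$ outside $\Sigma$. Every sheaf is an extension of such an $F$ by such a $T$. So the t-structure is bounded, and every object of its heart is an extension of some $T$ by some $F[1]$.

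Fix $b\in V\setminus\Sigma$ and the prime $\fp\subset\cO_{B,b}$ of a branch of $V$. A sheaf $L\in\cD_V$ gives a coherent sheaf $L_\fp$ on a projective scheme over $(\cO_{B,b})_\fp$. It is killed by a power of $\fp$, and it vanishes if and only if $L$ is small. The closed fibre of this scheme has dimension $\le1$, and its one-dimensional part has degree $\le\delta$. Computing Euler characteristics with lengths, we write $\chi(L_\fp(k))=k\deg L+\chi(L)$. Then
$$\lambda=(\delta+1)\chi-\deg$$
is an additive integer valued function on $\overline\cD_V$.

For $T$ as above, $\chi(T)$ is the length of $H^0(T_\fp)$. A composition series of this module filters $T_\fp$ by quotients of the structure sheaf of the closed fibre. So $\deg T\le\delta\chi(T)$, and $\lambda(T)>0$ unless $T$ is small. For $F$ as above we have $\chi(F)\le0$, and $\deg F>0$ unless $F$ is small. So $\lambda$ is positive on all non-zero objects of the heart, which therefore has finite length.
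\end{proof}

\subsection{Minimal extensions}

Let $W\subset B$ be a subvariety of dimension $e$. For $E\in D^b(X)$ we consider the condition
\begin{equation}\label{perverse}
u_b(E)\le-\lfloor e/2\rfloor\quad\text{and}\quad l_b(E)\ge\lceil e/2\rceil\qquad\text{for general }b\in W.
\end{equation}
We call $E$ \emph{perverse} if (\ref{perverse}) holds for all $W$. Objects of the categories $\cA_b$ are perverse, and so are extensions of perverse objects. We call a perverse object $S\in\cD_V$ \emph{$V$-minimal} if both inequalities are strict for all $W\subsetneq V$.

\begin{Proposition}\label{gluing}
For all subvarieties $V\subset B$ of positive dimension one can choose sets $\cS_V$ of $V$-minimal objects with the following property. For every closed analytic subset $Y\subset B$, the assumptions of Lemma \ref{heart} hold for
$$\cD=\cD_Y,\qquad \cD_0=\bigoplus_{b\in Y}\cD_b,\qquad\cA_0=\bigoplus_{b\in Y}\cA_b,\qquad\cS=\bigcup_{V\subset Y}\cS_V.$$
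\end{Proposition}

\begin{proof}
We use induction on the dimension, the case of dimension $0$ being trivial. Let $\dim V=d>0$. For $\dim Y<d$, Lemma \ref{heart} gives a bounded t-structure on $\cD_Y$ whose heart consists of perverse objects. We denote its truncations by ${}^p\tau$.

Take a simple object of the heart of $\overline\cD_V$, and let $E\in\cD_V$ represent its shift by $\lfloor d/2\rfloor$. Proposition \ref{modify} gives morphisms $E^-\to E\to E^+$ with small cones such that
$$u_b(E^-)\le-\lfloor d/2\rfloor\quad\text{and}\quad l_b(E^+)\ge\lceil d/2\rceil\qquad\text{for all }b.$$
Let $C$ be the cone of $E^-\to E^+$ and let $S$ be the fibre of $E^+\to C\to{}^p\tau_{\ge0}C$. We have triangles
$$E^-\to S\to{}^p\tau_{\le-1}C\qquad\text{and}\qquad({}^p\tau_{\ge0}C)[-1]\to S\to E^+.$$
Since $B$ is sparse, a subvariety $W\subsetneq V$ has dimension $e\le d-2$. So $\lfloor d/2\rfloor>\lfloor e/2\rfloor$ and $\lceil d/2\rceil>\lceil e/2\rceil$. The first triangle gives the strict bound on $u_b(S)$, and the second one gives the strict bound on $l_b(S)$. Thus $S$ is $V$-minimal. We form $\cS_V$ by choosing one $V$-minimal lift of the shift of each simple object, up to isomorphism.

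The category $\cD_V$ is generated by $\cS_V$ and the small objects. For any $Y$, the category $\cD_Y$ is generated by the categories $\cD_V$ of the components of $Y$. It remains to check conditions (1) and (2) of Lemma \ref{heart}.

Let $S$ be $V$-minimal and let $S'$ be $V'$-minimal. Here we allow $V$ or $V'$ to be a point $b$, noting that all objects of $\cA_b$ are $\{b\}$-minimal. For a subvariety $W\subset V\cap V'$ and general $b\in W$ we have $l_b(S')-u_b(S)\ge\dim W$, and the inequality is strict unless $W=V=V'$. By Lemma \ref{vanishing}(1), $\Hom(S,S'[j])=0$ for $j<0$, and also for $j=0$ if $V\ne V'$.

Finally, let $\varphi:S\to S'$ be a morphism with $S,S'\in\cS_V$. In $\overline\cD_V$ it is zero or invertible. In the first case $\varphi$ factors through a small object $T$. Lemma \ref{vanishing}(1) gives $\Hom(S,{}^p\tau_{\ge0}T)=0$ and $\Hom({}^p\tau_{\le-1}T,S')=0$, so $\varphi=0$. In the second case the cone $C$ of $\varphi$ is small, and it is an extension of $S[1]$ by $S'$. So for $W\subsetneq V$ of dimension $e$ and general $b\in W$, we have $u_b(C)<-\lfloor e/2\rfloor$ and $l_b(C)\ge\lceil e/2\rceil$. The same lemma gives $\Hom(C,C)=0$, so $\varphi$ is invertible.
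\end{proof}

\subsection{The central charge}

We apply Lemma \ref{heart} with $Y=B$. It gives a bounded t-structure on $D^b(X)$ with heart $\cA$. Every object of $\cA$ has a finite filtration whose factors are simple or lie in the noetherian Serre subcategory $\cA_0=\bigoplus_b\cA_b$. So $\cA$ is noetherian.

Choose a non-zero $\zeta\in\QQ[i]$ of argument $-\pi c$ such that $\zeta Z(K_0(\PP))\subset\ZZ[i]$. By Lemma \ref{heart} there is a homomorphism $Z_X:K_0(X)\to\ZZ[i]$ with
$$Z_X(A)=\zeta Z(p_*A)\quad\text{for }A\in\cA_b,\qquad Z_X(S)=i\quad\text{for }S\in\cS.$$
It maps non-zero objects of $\cA$ to the upper half plane or to the negative real axis. Since $\cA$ is noetherian and $\Im Z_X$ is discrete, Harder--Narasimhan filtrations exist (see \cite[Proposition 4.10]{MS}). So $(Z_X,\cA)$ is a stability condition.

All subobjects of $\cO_x$ in $\cA$ lie in $\cA_{f(x)}$. Hence $\cO_x$ is stable by Proposition \ref{fibre}, and its phase is $1-c$. This proves Theorem \ref{main}.

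\begin{Remark}\label{identity}
If $X=B$ and $f$ is the identity then $\cA_b$ consists of the sheaves of finite length supported at $b$. So in this case $\cA$ has finite length. Its objects satisfy $u_b\le0\le l_b$ for all $b$, so their cohomology sheaves lie in degrees between $-\dim B$ and $0$.
\end{Remark}

\section{Bridgeland stability conditions on K\"ahler manifolds}

\subsection{Tori and hyperk\"ahler manifolds}

\begin{Lemma}\label{model}
Let $B$ be a normal sparse compact complex space with rational singularities. Then every bimeromorphic map $f$ from a compact K\"ahler manifold $X$ to $B$ is holomorphic and locally projective.
\end{Lemma}

\begin{proof}
Resolve the indeterminacy of $f$ by a sequence of blow-ups $\tilde X\to X$. Its fibres are connected and projective. Since $B$ contains no curves, they are contracted in $B$. So $f$ is holomorphic.

Choose $\eta\in H^2(X,\ZZ)$ whose $(1,1)$-part $\omega$ is a K\"ahler class. Since $R^2f_*\cO_X=0$, there is a line bundle $L$ near any fibre $X_b$ with $c_1(L)=\eta$ on $X_b$. By Hironaka's Chow lemma the fibre is a Moishezon space. On a projective resolution of a subvariety $Y\subset X_b$ the class $\eta$ has type $(1,1)$, so it equals the pullback of $\omega$. Hence $L^{\dim Y}.Y>0$. By the Nakai--Moishezon criterion $L$ is ample on $X_b$, and so it is $f$-ample near $b$.
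\end{proof}

\begin{Lemma}\label{tori}
Let $T$ be a complex torus such that no non-zero quotient of a subtorus of $T$ is algebraic. Then every subvariety of $T$ is a translate of a subtorus, and $T$ is sparse.
\end{Lemma}

\begin{proof}
By \cite[Theorem 10.9]{Ue}, a subvariety $V$ is invariant under a subtorus $T'$ such that $V/T'$ lies in a translate of an abelian subvariety of $T/T'$. So $V/T'$ is a point. An inclusion of subtori of codimension one would give an elliptic curve as a quotient.
\end{proof}

For a very general hyperk\"ahler manifold the next proposition follows from \cite{Ve}. The group theoretic part of our proof follows Zarhin's computation of the Hodge groups of K3 surfaces \cite{Za}.

\begin{Proposition}\label{hk}
Let $Y$ be a hyperk\"ahler manifold with negative definite $\NS(Y)$. Then there is a bimeromorphic morphism $g:Y\to B$ onto a normal space with rational singularities, all of whose subvarieties have even dimension. In particular, $B$ is sparse. If $Y$ has no curves then one can take $B=Y$.
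\end{Proposition}

\begin{proof}
Let $q$ be the Beauville--Bogomolov form and let $H=\NS(Y)^\perp\subset H^2(Y,\QQ)$. The form $q$ is non-degenerate on $H$, and $H$ has no non-zero Hodge classes. Since $h^{2,0}=1$, the Hodge structure $H$ is irreducible, and all its classes vanish on all curves. In particular, $Y$ has no curves if $\NS(Y)=0$.

Write a K\"ahler class as $\omega=\alpha+\nu$ with $\alpha\in H_\RR$ and $\nu\in\NS(Y)_\RR$. For $0\le s\le1$ we have $q(\alpha+s\nu)\ge q(\omega)>0$, and $(\alpha+s\nu).C=s\,\omega.C$ for every curve $C$. A class in the positive cone is K\"ahler if it is positive on all rational curves (see \cite{Hu} and \cite{Bo}). So $\alpha$ is nef and big, and it is K\"ahler if $Y$ has no curves. In the latter case we take $B=Y$. In general we use the transcendental base-point-free theorem \cite{HX}. As $K_Y=0$, it gives a bimeromorphic morphism $g:Y\to B$ onto a normal compact K\"ahler space with rational singularities such that $\alpha$ is the pullback of a K\"ahler class.

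Let $V\subset B$ be a subvariety of dimension $d$, and let $V'\subset Y$ be a subvariety of dimension $d+k$ mapping onto $V$. Choose $\eta\in\NS(Y)_\QQ$ such that $\alpha+\eta$ is K\"ahler. The formula
$$P(\beta)=\int_{V'}\beta^d\eta^k$$
defines a rational homogeneous polynomial of degree $d$ on $H$. Since $\alpha^{d+1}$ vanishes on $V'$, we have $P(\alpha)=\int_{V'}\alpha^d(\alpha+\eta)^k>0$. So it suffices to show that $P$ is an even function.

Let $h\in\mathfrak{so}(H_\CC)$ act by $1$, $0$ and $-1$ on $H^{2,0}$, $H^{1,1}$ and $H^{0,2}$. It annihilates $P$. Let $\fg$ be the Lie algebra generated by the conjugates of $h$ under $\operatorname{Aut}(\CC)$. It annihilates $P$ and is defined over $\QQ$, and its rational form acts irreducibly on $H$. So $H_\CC$ is a direct sum of non-trivial irreducible $\fg$-modules $H_j$.

The eigenvalues $\pm1$ of each conjugate of $h$ are simple, so the $H_j$ are pairwise non-isomorphic. Thus $q$ pairs each $H_j$ with a unique summand $H_j'$. Every conjugate of $h$ acts non-trivially on only one of the blocks $H_j+H_j'$. So $\fg$ is a product of Lie algebras $\fg_j$, each acting on one block.

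If $H_j\ne H_j'$ then the irreducible subalgebra $\fg_j\subset\mathfrak{gl}(H_j)$ contains an element of non-zero trace, so it contains the identity. Hence every monomial of $P$ has the same degree in $H_j$ as in $H_j'$.

If $H_j=H_j'$ then $\fg_j\subset\mathfrak{so}(H_j)$ is irreducible, hence semisimple, and it contains $\operatorname{diag}(1,0,\dots,0,-1)$. By Kostant's theorem \cite[Theorem 1.2]{Kat}, an irreducible semisimple Lie algebra containing this matrix is a full special linear, symplectic or orthogonal algebra. So $\fg_j=\mathfrak{so}(H_j)$, and its invariants are polynomials in $q$. In both cases $P$ is even in the variables of the block.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
In case (1), let $X$ be bimeromorphic to $B=T/G$. If $T$ is algebraic then $X$ is projective, and Theorem \ref{main} applies to the map to a point. Otherwise, by Lemma \ref{tori}, all proper subvarieties of $B$ are points and $B$ is sparse. Quotient singularities are rational, so Lemma \ref{model} gives a locally projective morphism $X\to B$. It is an isomorphism over the complement of a finite set, and Theorem \ref{main} applies.

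In case (2), $X$ is sparse by Proposition \ref{hk}.

In case (3), Proposition \ref{hk} and Lemma \ref{model} give a locally projective bimeromorphic morphism $f:X\to B$, where $B$ is sparse with rational singularities. The exceptional locus has dimension $\le3$. So the analytic set $\{b:\dim X_b\ge2\}$ has dimension $\le1$, and it is finite because $B$ has no curves. For the other fibres, $H^1(\cO_{X_b})$ is a quotient of $(R^1f_*\cO_X)_b=0$. So Theorem \ref{main} applies again.
\end{proof}

\subsection{Voisin's manifolds}\label{voisin}

Let $T$ be a complex torus of dimension $n\ge2$ with an endomorphism $\varphi$. Assume that the characteristic polynomial of $\varphi$ on $H^1(T,\ZZ)$ has no real roots and has Galois group $S_{2n}$. The two axes, the diagonal and the graph of $\varphi$ are subtori of $T\times T$ meeting pairwise transversally in finitely many points. Voisin's manifold $X$ is obtained by blowing up these points and then the strict transforms of the four subtori \cite{Vo2}.

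\begin{proof}[Proof of Theorem \ref{main3}]
The Galois group permutes the $2n$ eigenlines of $\varphi$ in $H^1(T,\CC)$, and $H^{1,0}(T)$ is the sum of $n$ of them. These lines give a grading of $H^*(T\times T,\CC)$ by multidegrees $(m_1,\dots,m_{2n})$. By Galois invariance, a multidegree occurring in a rational Hodge class of degree $k$ satisfies $\sum_{j\in I}m_j=k/2$ for every subset $I$ with $n$ elements. So all $m_j$ are equal, and $2n$ divides $k$.

The Hodge group is diagonal in the eigenbasis, so all these Hodge structures are semisimple. Hence the same divisibility holds for quotients of subtori of $T\times T$. In particular, none of the non-zero ones is algebraic. By Lemma \ref{tori} and Remark \ref{identity}, the categories $D^b(T)$ and $D^b(T\times T)$ have hearts of finite length and of bounded cohomological amplitude.

The proof of Orlov's blow-up formula \cite{Or} is local on the base and applies to complex manifolds. It gives a semiorthogonal decomposition
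$$D^b(X)=\langle D^b(T_1),\dots,D^b(T_r)\rangle,$$
where each $T_j$ is $T\times T$, $T$ or a point. We glue the hearts $\cA_j\subset D^b(T_j)$ as in \cite{CP}. The embedding functors have bounded amplitude. So after shifting the hearts we have $\Hom(\cA_j,\cA_k[s])=0$ for $j\ne k$ and $s\le0$. By Lemma \ref{heart} with $\cD_0=0$, the simple objects of all the $\cA_j$ generate a heart of finite length in $D^b(X)$. The central charge $i\cdot\text{length}$ gives a stability condition.

Now let $n\ge3$. We determine the simple objects by the argument of \cite{Vo1}. Let $V\subset T_j$ be a translate of a subtorus of dimension $d>0$. A simple object of the heart of $\overline\cD_V$ is represented by a reflexive sheaf $F$ on $V$ without subsheaves of intermediate rank. So $F$ is slope stable. Its rational classes $c_1$ and $c_2$ vanish, because $V$ has no non-zero Hodge classes of degree $2$ or $4$. By \cite{BS} the sheaf $F$ is locally free and unitary flat. Since $\pi_1(V)$ is abelian, it is a flat line bundle.

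The object $F[\lfloor d/2\rfloor]$ has $u_b=-\lfloor d/2\rfloor$ and $l_b=\lceil d/2\rceil$ at all points of $V$. So it is $V$-minimal, and we can use it in $\cS_V$. Its Chern character is $(-1)^{\lfloor d/2\rfloor}[V]$, as the normal bundle of $V$ is trivial. For a K\"ahler form $\omega$ on $T_j$ we set
$$\ell_j(\gamma)=\sum_d(-1)^{\lfloor d/2\rfloor}\int_{T_j}\gamma\,\omega^d,\qquad\gamma\in H^*(T_j,\QQ).$$
For any norm on cohomology there is a constant $C$ with $\|[V]\|\le C\int_V\omega^{\dim V}$ for all subvarieties $V$. So $0<\|\ch S\|\le C\,\ell_j(\ch S)$ for all simple objects $S$ of the unshifted heart, including the skyscraper sheaves.

By \cite{AH} the embedding functors induce linear maps $H^*(T_j,\QQ)\to H^*(X,\QQ)$ compatible with $\ch$. Their sum is an isomorphism, by the blow-up formula in topological $K$-theory. So the $\ell_j$, with the signs given by the shifts, define a linear form $\ell$ on $H^*(X,\QQ)$. There is a constant $C'$ such that $0<\|\ch E\|\le C'\ell(\ch E)$ for all simple objects $E$ of the glued heart, and hence for all its non-zero objects. Therefore $Z=i\,\ell\circ\ch$ defines a stability condition with the required support property.
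\end{proof}

\end{document}
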